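\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The convex embedding dimension of neural codes]{The worst-case convex embedding dimension of neural codes is $2^{n-o(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every code on $n$ neurons can be realized by convex sets, provided that the sets are not required to be open or closed. We determine the exponential growth rate of the dimension that this requires in the worst case, which was known to lie between $n-1$ and $2^n-2$. We prove that it is at least $2^{n-O((n\log n)^{2/3})}$ and at most $2^{n-\Omega(\sqrt n)}$. We also answer two questions of Franke and Muthiah on realizations by full-dimensional sets.
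\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{code} of sets $U_1,\dots,U_n\subseteq\R^d$ is the list of nonempty regions in their Venn diagram, each region being recorded as a subset of $[n]=\{1,\dots,n\}$. Codes of convex sets are studied as a model for hippocampal place cells, each of which fires in a roughly convex part of an animal's surroundings~\cite{okeefe,ring}. For this reason the indices are called \emph{neurons}.

Many codes cannot be realized by open convex sets, or by closed ones~\cite{cruz,what-makes,LSW}. Franke and Muthiah showed that all obstructions disappear when arbitrary convex sets are allowed: a code with $k$ nonempty codewords then has a realization in $\R^{k-1}$~\cite{FM}. What remains is to find the least dimension of a realization, and they posed this problem in~\cite[\S 3]{FM}. Write $D(n)$ for the least $d$ such that \emph{every} code on $n$ neurons is realized by convex sets in $\R^d$. The results of~\cite{FM} give
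\[
n-1\;\le\; D(n)\;\le\; 2^n-2 ,
\]
and we know of no better bounds in the literature.

The lower bound comes from Helly's theorem. No argument that uses only the nerve of the sets can improve it, because every simplicial complex on $n$ vertices is the nerve of convex sets in $\R^{n-1}$ (see~\cite{tancer}). For realizations by \emph{open} sets, Jeffs obtained an exponential lower bound from his sunflower theorem~\cite{sunflowers,phenomena}. That bound does not carry over to $D(n)$, since the codes involved have closed realizations in dimension linear in $n$.

In this article we show that $\log D(n)=(1-o(1))\,n$. Here and below, logarithms are binary. More precisely, there are constants $c_1,c_2>0$ such that, for all large $n$,
\begin{equation}\label{eq:main}
2^{\,n-c_1(n\log n)^{2/3}}\;\le\; D(n)\;\le\; 2^{\,n-c_2\sqrt n}
\end{equation}
(Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper}). Thus the construction of Franke and Muthiah is optimal up to a subexponential factor, although it can be improved by a superpolynomial one. For every $\varepsilon>0$, it is even optimal up to a constant factor on some codes with $2^{(1-\varepsilon)n}$ codewords (Corollary~\ref{cor:linear}).

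The lower bound rests on a new obstruction. We construct codes such that, in every realization, only a few regions of the Venn diagram can have any given dimension. The regions must then be spread over exponentially many different dimensions.

We also treat two questions from~\cite[\S 3]{FM} about full-dimensional sets. Franke and Muthiah asked whether every code can be realized by such sets, and we show that the answer is no. They also expected that their extremal codes have no such realization in the minimal dimension, and we show that they do (Theorem~\ref{thm:full}).

Section~\ref{sec:prelim} fixes notation and records earlier results. The obstruction is developed in Section~\ref{sec:flats} and applied in Section~\ref{sec:lower}. Section~\ref{sec:upper}, which is independent of these two sections, contains the upper bound. Full-dimensional realizations are the subject of Section~\ref{sec:full}, and Section~\ref{sec:discussion} lists some remaining questions.

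\section{Preliminaries}\label{sec:prelim}

A \emph{code} on $n$ neurons is a family $\code\subseteq 2^{[n]}$ with $\varnothing\in\code$, and its members are \emph{codewords}. Given $U_1,\dots,U_n\subseteq \R^d$ and $x\in\R^d$, put
\[
c(x):=\{i\in[n] \mid x\in U_i\}.
\]
The sets $U_i$ form a \emph{realization} of $\code$ if they are convex and $\code=\{c(x)\mid x\in\R^d\}$. No topological condition is imposed on them. The \emph{atom} of a codeword $\sigma$ is $A_\sigma:=\{x\mid c(x)=\sigma\}$, and we write $U_\sigma:=\bigcap_{i\in\sigma}U_i$. We use convexity mainly in the following form:
\begin{equation}\label{eq:convex}
c(x)\cap c(y)\subseteq c(z)\qquad\text{for every point $z$ of the segment $[x,y]$.}
\end{equation}

\begin{definition}
The \emph{convex embedding dimension} $\edim(\code)$ is the least $d$ such that $\code$ has a realization in $\R^d$. Thus $D(n)$ is the maximum of $\edim(\code)$ over all codes on $n$ neurons. The \emph{open embedding dimension} is defined in the same way, using open convex sets.
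\end{definition}

\begin{remark}[The empty codeword]
In~\cite{FM} the sets lie in a stimulus space $X\subseteq\R^d$, and $\varnothing$ need not be a codeword. The difference does not matter here, because our lower bounds use only the nonempty codewords.
\end{remark}

The next proposition collects the earlier bounds; see~\cite[Theorems 1 and 2]{FM} and~\cite{phenomena}.

\begin{proposition}\label{prop:prior}
Let $n\ge2$.
\begin{enumerate}
\item A code with $k\geq 2$ nonempty codewords has convex embedding dimension at most $k-1$.
\item The code $\code_n$ whose nonempty codewords are the $(n-1)$-element subsets of $[n]$ has $\edim(\code_n)=n-1$.
\item Some code on $n$ neurons has open embedding dimension $\binom{n-1}{\lfloor (n-1)/2\rfloor}$.
\end{enumerate}
\end{proposition}

A \emph{flat} is an affine subspace. A nonempty convex set $A$ \emph{spans} the flat $\aff(A)$, has nonempty interior relative to it, and has the same dimension by definition. We use two standard separation facts. Two disjoint nonempty convex subsets of a flat are weakly separated by a hyperplane of that flat. Two finite sets with disjoint convex hulls are strictly separated by an affine function.

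\section{Atoms and their flats}\label{sec:flats}

Our lower bound concerns codes of the following kind.

\begin{definition}\label{def:separated}
Let $g\ge1$ be an integer. A nonempty family $W\subseteq 2^{[n]}$ is \emph{$g$-separated} if
\begin{enumerate}
\item[(i)] every member of $W$ contains the neuron $n$, and
\item[(ii)] $|\sigma\smallsetminus\tau|\ge g$ for all distinct $\sigma,\tau\in W$.
\end{enumerate}
\end{definition}

Throughout this section, $W$ is $g$-separated and $U_1,\dots,U_n$ is a realization of $W\cup\{\varnothing\}$ in $\R^d$. By (ii), for each $\sigma\in W$ the atom $A_\sigma$ equals $U_\sigma$, so it is convex. By (i), these atoms partition the convex set $X:=U_n$.

We bound first the number of atoms that span one flat, and then the number of flats of one dimension that are spanned by atoms.

\subsection{Atoms that span the same flat}

The following observation is the mechanism behind the three-set lemma of Lienkaemper, Shiu, and Woodstock~\cite[Lemma 3.2]{LSW} and the sunflower theorem of Jeffs~\cite{sunflowers}. In this form it needs no openness assumption on $U$.

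\begin{lemma}[Half-ball lemma]\label{lem:half}
Let $H$ be a hyperplane, let $B$ be an open ball centered on $H$, and let $B^+$ and $B^-$ be the two components of $B\smallsetminus H$. If a convex set $U$ contains $B^+$ and misses $B^-$, then $U$ lies in the closed halfspace that is bounded by $H$ and contains $B^+$.
\end{lemma}

\begin{proof}
Let $y$ be the center of $B$, and suppose that some $u\in U$ lies strictly on the side of $B^-$. Fix $\eta\in(0,1)$ so small that $(1-\eta)y+\eta u\in B^-$. As $B^-$ is open, we also have $(1-\eta)b+\eta u\in B^-$ for all $b\in B^+$ close enough to $y$. Such a point belongs to $U$, a contradiction.
\end{proof}

\begin{proposition}[Few atoms span a given flat]\label{prop:same}
For every flat $F$, at most $2^{n^2/(2g^2)}$ members $\sigma\in W$ satisfy $\aff(A_\sigma)=F$.
\end{proposition}

\begin{proof}
This is clear if $F$ is a point, so assume $\dim F\ge1$. Intersect all sets with $F$, and regard $F$ as the ambient space. For each pair of distinct nonempty atoms in $X$, choose a hyperplane that weakly separates them. Let $\calH$ be the finite set of chosen hyperplanes. Call a point \emph{generic} if it lies in the interior of $X$ and on no member of $\calH$. Two generic points that are on the same side of every member of $\calH$ lie in the same atom.

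Let $H\in\calH$, and let $B\subseteq X$ be an open ball that is centered on $H$ and meets no other member of $\calH$. Each half of $B$ lies in a single atom, say $B^+\subseteq A_\sigma$ and $B^-\subseteq A_\tau$. We call $H$ a \emph{wall} if $\sigma\neq\tau$ for some such ball.

Suppose that $H$ is a wall, and take $i\in\sigma\smallsetminus\tau$ and $j\in\tau\smallsetminus\sigma$. By Lemma~\ref{lem:half}, the sets $U_i$ and $U_j$ lie in opposite closed halfspaces bounded by $H$. The closures of both contain $B\cap H$. Hence
\[
H=\aff\big(\overline{U_i}\cap\overline{U_j}\big),
\]
so the unordered pair $\{i,j\}$ determines $H$. Each wall arises in this way from at least $g^2$ pairs. Therefore there are at most $n^2/(2g^2)$ walls.

Now let $x$ and $y$ be generic points on the same side of every wall. We claim that they lie in the same atom. After moving $y$ slightly, which changes neither its atom nor its side of any wall, we may assume that no point of $[x,y]$ lies on two members of $\calH$. The segment is contained in the interior of $X$, and the members of $\calH$ that it crosses are not walls. So the atom does not change at any crossing, which proves the claim.

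Every atom that spans $F$ contains a generic point. By the claim, the number of these atoms is at most the number of ways to choose a side of each wall.
\end{proof}

\subsection{Atoms that span different flats}

Our second bound requires a hypothesis on midpoints.

\begin{definition}
Points $x_1,\dots,x_s\in X$ are \emph{rainbow} if the $\binom s2$ codewords $c\big(\frac{x_i+x_j}{2}\big)$, for $i<j$, are pairwise distinct.
\end{definition}

The first step of the next proof is a standard anti-Ramsey argument; cf.~\cite{babai}.

\begin{proposition}[Few flats have a given dimension]\label{prop:different}
Let $s\ge3$, and assume that no $s$ points of $X$ are rainbow. If the atoms of the members of $S\subseteq W$ have the same dimension and span pairwise distinct flats, then $|S|\le s^{4n/g}$.
\end{proposition}

\begin{proof}
Write $F_\sigma:=\aff(A_\sigma)$. For distinct $\sigma,\tau\in S$, the set $F_\sigma\cap F_\tau$ is empty or a proper subflat of $F_\sigma$. We can therefore choose $x_\sigma\in A_\sigma$ outside every $F_\tau$ with $\tau\in S\smallsetminus\{\sigma\}$. For distinct $\sigma,\tau\in S$, put
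\[
z(\sigma,\tau):=c\Big(\frac{x_\sigma+x_\tau}{2}\Big)\in W .
\]
This midpoint is not in $F_\sigma$, since otherwise $x_\tau$ would be. Together with~\eqref{eq:convex}, we obtain
\begin{equation}\label{eq:z}
z(\sigma,\tau)\ne\sigma\qquad\text{and}\qquad \sigma\cap\tau\subseteq z(\sigma,\tau).
\end{equation}

\emph{Step 1.} We claim that every $T\subseteq S$ with $|T|\ge2$ has a member $\sigma$ and a subset $T'\subseteq T\smallsetminus\{\sigma\}$ with $|T'|\ge|T|/s^4$ such that $z(\sigma,\cdot)$ is constant on $T'$.

Let $b\ge1$ be the largest size of a set $T'$ on which $z(\sigma,\cdot)$ is constant for some $\sigma\in T\smallsetminus T'$, where $T'\subseteq T$. Pick $\sigma_1,\dots,\sigma_s\in T$ independently and uniformly at random. Two given picks coincide with probability $1/|T|$. Next, let $e\neq f$ be two-element subsets of $[s]$, and take $j\in f\smallsetminus e$. Once all picks other than $\sigma_j$ are fixed, at most $b$ values of $\sigma_j$ make $z$ take the same value on the pairs indexed by $e$ and $f$. Consequently, the points $x_{\sigma_1},\dots,x_{\sigma_s}$ are rainbow with probability at least
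\[
1-\Big(\frac{s^2}{2}+\frac{s^4}{8}\Big)\frac{b}{|T|}\;\ge\;1-\frac{s^4b}{|T|}.
\]
This probability is zero by hypothesis, so $b\ge |T|/s^4$.

\emph{Step 2.} We may assume $S\ne\varnothing$. Put $T_0:=S$. As long as $|T_i|\ge2$, apply Step 1 to $T_i$ to obtain a member $\sigma_i\in T_i$, a nonempty set $T_{i+1}\subseteq T_i\smallsetminus\{\sigma_i\}$, and the constant value $z_i$ of $z(\sigma_i,\cdot)$ on $T_{i+1}$. The process stops at some $T_q$ with $|T_q|=1$, and then $|S|\le s^{4q}$.

Let $P_i:=\sigma_i\smallsetminus z_i$ for $0\le i<q$. By~\eqref{eq:z} and Definition~\ref{def:separated}(ii), the set $P_i$ has at least $g$ elements and is disjoint from every member of $T_{i+1}$. For $j>i$ we have $P_j\subseteq\sigma_j\in T_{i+1}$. So the sets $P_i$ are pairwise disjoint subsets of $[n]$, and $q\le n/g$.
\end{proof}

An atom has one of the $d+1$ dimensions $0,\dots,d$. Hence Propositions~\ref{prop:same} and~\ref{prop:different} combine to give our obstruction.

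\begin{theorem}[Obstruction to low dimension]\label{thm:criterion}
Let $W$ be $g$-separated and let $s\ge3$. If $W\cup\{\varnothing\}$ has a realization in $\R^d$ in which no $s$ points of $U_n$ are rainbow, then
\[
|W|\le (d+1)\; s^{4n/g}\; 2^{n^2/(2g^2)} .
\]
\end{theorem}

\section{Codes of large embedding dimension}\label{sec:lower}

Being rainbow is a property of a realization, while we need a condition on the code alone. In this section we find large codes for which \emph{no} realization has many rainbow points.

\subsection{Linear arrays}

Fix an integer $L$ with $2\le L<n$, and put $m:=\lfloor (n-1)/L\rfloor$. Choose pairwise disjoint \emph{blocks} $B_1,\dots,B_m\subseteq[n-1]$ of size $L$. A \emph{symbol} of a block is a subset of it of size $\lfloor L/2\rfloor$. The number $Q$ of symbols of a block satisfies
\begin{equation}\label{eq:Q}
\frac{2^L}{L+1}\le Q\le 2^L .
\end{equation}
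Let $\Omega$ be the family of all subsets of $[n]$ that meet each block in a symbol and contain every neuron outside the blocks. Then $|\Omega|=Q^m$. All members of $\Omega$ have the same size and contain $n$.

\begin{definition}
An \emph{$s$-array} is a list $(z_{ij})_{1\le i<j\le s}$ of members of $\Omega$. It is \emph{linear} if, for every block $B$ and all distinct symbols $\alpha,\beta$ of $B$, there are real numbers $w_1,\dots,w_s$ such that
\[
z_{ij}\cap B=\alpha\ \Rightarrow\ w_i+w_j>0
\qquad\text{and}\qquad
z_{ij}\cap B=\beta\ \Rightarrow\ w_i+w_j<0 .
\]
\end{definition}

\begin{lemma}[Midpoints give linear arrays]\label{lem:linear}
Let $W\subseteq\Omega$. In any realization of $W\cup\{\varnothing\}$, and for any $x_1,\dots,x_s\in U_n$, the codewords $z_{ij}:=c\big(\frac{x_i+x_j}{2}\big)$ form a linear array with entries in $W$.
\end{lemma}

\begin{proof}
The midpoints lie in $U_n$, so their codewords lie in $W$. Let $\alpha\ne\beta$ be symbols of a block $B$. A point $x\in U_n$ satisfies $c(x)\cap B=\alpha$ exactly when it belongs to the convex set $U_n\cap U_\alpha$, and likewise for $\beta$. These two convex sets are disjoint. Hence some affine function $f$ is positive on the midpoints in the first set and negative on the midpoints in the second. Take $w_i:=f(x_i)$.
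\end{proof}

Linear arrays are scarce. The count below is the usual one for threshold graphs~\cite{CH}.

\begin{lemma}\label{lem:count}
There are at most $(2s)^{smQ^2/2}$ linear $s$-arrays.
\end{lemma}

\begin{proof}
Consider a linear array. For each block and each unordered pair of its symbols, listed in a fixed order $\alpha,\beta$, choose numbers $w_i$ as in the definition. The inequalities are strict, so we may assume that the $|w_i|$ are distinct and nonzero. Record the signs of the $w_i$ and the order of their absolute values. There are $2^s s!\le(2s)^s$ possible records, and the record determines the sign of every sum $w_i+w_j$.

Say that $\alpha$ beats $\beta$ at $(i,j)$ if this sum is positive, and that $\beta$ beats $\alpha$ otherwise. Then $z_{ij}\cap B$ is the unique symbol of $B$ that beats all others at $(i,j)$. So the $m\binom Q2$ records determine the array.
\end{proof}

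\subsection{Choosing the code}

\begin{proposition}\label{prop:exists}
Let $s:=2^{4L}$ and $1\le g\le n$. There is a $g$-separated family $W\subseteq\Omega$ with
\[
|W|\ge\Big(\frac Q2\Big)^m\Big(\frac{g}{en}\Big)^{2g}
\]
such that no linear $s$-array has pairwise distinct entries that all lie in $W$.
\end{proposition}

\begin{proof}
Color the members of $\Omega$ independently and uniformly at random with $2^m$ colors. A given array with pairwise distinct entries is monochromatic with probability $2^{-m(\binom s2-1)}$. By Lemma~\ref{lem:count}, the expected number of monochromatic linear arrays with pairwise distinct entries is at most $2^{mE}$, where
\[
E:=\frac s2\,Q^2\log(2s)-\binom s2+1 .
\]
Since $L\ge2$, we have $Q^2\log(2s)\le 2^{2L}(4L+1)\le s-2$. Hence $E\le 1-s/2<0$, and some coloring has no such array. Let $W_0$ be a largest color class of this coloring, so that $|W_0|\ge (Q/2)^m$.

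For $\sigma,\tau\in\Omega$ we have $|\sigma\smallsetminus\tau|=|\tau\smallsetminus\sigma|$. Thus, for fixed $\sigma$, the number of $\tau\in\Omega$ with $|\sigma\smallsetminus\tau|<g$ is at most $\big(\sum_{j\le g}\binom nj\big)^2\le(en/g)^{2g}$. A maximal $g$-separated subfamily $W$ of $W_0$ therefore has the required size.
\end{proof}

\begin{theorem}\label{thm:lower}
For all integers $2\le L<n$ and $1\le g\le n$, there is a code $\code$ on $n$ neurons whose number $k$ of nonempty codewords satisfies
\begin{align}
\log k&\ \ge\ n-L-\frac nL\log(2L+2)-2g\log\frac{en}{g},\label{eq:size}\\
\log(\edim(\code)+1)&\ \ge\ \log k-\frac{16Ln}{g}-\frac{n^2}{2g^2}.\label{eq:dim}
\end{align}
\end{theorem}

\begin{proof}
Take $\code:=W\cup\{\varnothing\}$, with $W$ as in Proposition~\ref{prop:exists}. Inequality~\eqref{eq:size} follows from~\eqref{eq:Q} and $n-L\le mL\le n$. By Lemma~\ref{lem:linear}, no realization of $\code$ has $s=2^{4L}$ rainbow points in $U_n$. So Theorem~\ref{thm:criterion} applies to every realization, and it gives~\eqref{eq:dim}.
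\end{proof}

\begin{corollary}[Lower bound]\label{cor:lower}
We have $D(n)\ge 2^{\,n-O((n\log n)^{2/3})}$.
\end{corollary}

\begin{proof}
Take $L=\lceil (n\log n)^{1/3}\rceil$ and $g=\lceil n^{2/3}(\log n)^{-1/3}\rceil$. Each term subtracted in~\eqref{eq:size} and~\eqref{eq:dim} is then $O((n\log n)^{2/3})$.
\end{proof}

\begin{corollary}[Dimension linear in the number of codewords]\label{cor:linear}
For every $\varepsilon>0$ there is $\gamma>0$ with the following property. For all large $n$, some code $\code$ on $n$ neurons has $k\ge2^{(1-\varepsilon)n}$ nonempty codewords and $\edim(\code)\ge\gamma k$.
\end{corollary}

\begin{proof}
We may assume $\varepsilon<1$. Fix $L\ge2$ with $\log(2L+2)<\varepsilon L/3$, and fix $\theta\in(0,1)$ with $2\theta\log(e/\theta)<\varepsilon/3$. Take $g=\lceil\theta n\rceil$. For large $n$, inequality~\eqref{eq:size} gives $k\ge2^{(1-\varepsilon)n}$. The terms subtracted in~\eqref{eq:dim} add up to at most the constant $16L/\theta+1/(2\theta^2)$.
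\end{proof}

\section{Realizations in lower dimension}\label{sec:upper}

The construction of Franke and Muthiah spends one dimension on each codeword. Here we show that many codewords can share the same coordinates.

\subsection{Schemes}

\begin{definition}
A \emph{scheme of size $d$} is a map $\lambda\colon 2^{[d]}\to2^{[n]}$ such that $\lambda(\varnothing)=\varnothing$ and
\[
\lambda(S)\cap\lambda(T)\subseteq\lambda(S\cup T)\qquad\text{for all } S,T\subseteq[d].
\]
The \emph{code} of the scheme is its image.
\end{definition}

\begin{lemma}\label{lem:scheme}
\leavevmode
\begin{enumerate}
\item The code of a scheme of size $d$ has a realization in $\R^d$.
\item The union of the codes of two schemes, of sizes $d_1$ and $d_2$, is the code of a scheme of size $d_1+d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $U_i:=\{x\in\R^d_{\ge0}\mid i\in\lambda(\supp x)\}$. A proper convex combination of nonnegative vectors $x$ and $y$ has support $\supp x\cup\supp y$, so $U_i$ is convex. We have $c(x)=\lambda(\supp x)$ for nonnegative $x$, and $c(x)=\varnothing$ otherwise.

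For (2), place the two schemes $\lambda_1,\lambda_2$ on disjoint index sets $I_1,I_2$. Put $\lambda(S):=\lambda_2(S\cap I_2)$ if $S$ meets $I_2$, and $\lambda(S):=\lambda_1(S)$ otherwise. If both or neither of $S$ and $T$ meet $I_2$, then the required containment is inherited from $\lambda_2$ or $\lambda_1$. If only $S$ meets $I_2$, then $\lambda(S\cup T)=\lambda(S)$.
\end{proof}

Each code $\{\varnothing,\sigma\}$ comes from a scheme of size $1$. Combining such schemes by Lemma~\ref{lem:scheme} is essentially the construction of~\cite{FM}. Other schemes are far more economical.

\begin{example}[A large code of small dimension]\label{ex:layer}
Fix $1\le j<n$. For $S\subseteq[n]$ with $|S|\ge j$, let $\lambda(S)$ be the complement in $[n]$ of the $j$ smallest elements of $S$, and put $\lambda(S):=\varnothing$ for smaller $S$. This is a scheme, because each of the $j$ smallest elements of $S\cup T$ is among the $j$ smallest of $S$ or of $T$. Hence the code consisting of $\varnothing$ and \emph{all} subsets of size $n-j$ is realized in $\R^n$. In particular, having exponentially many maximal codewords does not by itself force large dimension.
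\end{example}

The next scheme fits $r^2$ codewords into $2r$ dimensions.

\begin{lemma}[Two-level schemes]\label{lem:two}
Let $W\subseteq2^{[n]}$ and $V_1,\dots,V_r\subseteq[n]$. Assume that
\begin{enumerate}
\item[(a)] for all $1\le a<b\le r$, some $y_{ab}\in W$ satisfies $V_a\cap V_b\subseteq y_{ab}\subseteq V_a$, and
\item[(b)] each $V_a$ contains at least $r$ members of $W$, and no one of these chosen members is used for two different indices $a$.
\end{enumerate}
Then some scheme of size $2r$ has a code that is contained in $W\cup\{\varnothing\}$ and includes at least $r^2$ members of $W$.
\end{lemma}

\begin{proof}
Name the $r$ members chosen for $V_a$ in (b) as $y_{ab}$, for $r<b\le 2r$. Now $y_{ab}\subseteq V_a$ is defined whenever $a\le r$ and $a<b\le2r$. If $S\subseteq[2r]$ has at least two elements and its two smallest elements $a<b$ satisfy $a\le r$, put $\lambda(S):=y_{ab}$. Otherwise, put $\lambda(S):=\varnothing$.

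To see that $\lambda$ is a scheme, it suffices to consider sets $S$ and $T$ whose two smallest elements are $a<b$ and $a'<b'$, respectively, with $a\le a'\le r$. If $a=a'$ or $b\le a'$, then $S\cup T$ has the same two smallest elements as $S$ or as $T$, and the containment is clear. Otherwise $a<a'<b$, and
\[
\lambda(S)\cap\lambda(T)\subseteq V_a\cap V_{a'}\subseteq y_{aa'}=\lambda(S\cup T).\qedhere
\]
\end{proof}

\subsection{Finding two-level schemes in large codes}

A nonempty family $\calF$ of sets is \emph{$\kappa$-spread} if every set $K$ is contained in at most $\kappa^{-|K|}|\calF|$ members of $\calF$. We use the spread lemma of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}, as sharpened by Tao. The statement below is~\cite[Theorem 4]{KZ} with $m=M$ and $\delta=1/(2M)$.

\begin{lemma}[Spread lemma]\label{lem:spread}
Let $M\ge1$ be an integer, and let $\calF$ be a $2^{11}M$-spread family of subsets of $[n]$, each of size at most $\ell$. Then a uniformly random subset of $[n]$ contains a member of $\calF$ with probability at least $1-\ell\,2^{-M}$.
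\end{lemma}

\begin{proposition}\label{prop:extract}
Let $n$ be sufficiently large, and put $t:=\lfloor\sqrt n/2^{11}\rfloor$ and $r:=2^t$. For every $W\subseteq2^{[n]}$ with $|W|\ge2^{n-t}$, there are sets $V_1,\dots,V_r$ that satisfy the hypotheses of Lemma~\ref{lem:two}.
\end{proposition}

\begin{proof}
Put $\ell:=4t$, $M:=20t$, and $\kappa:=2^{11}M$. Our choice of $t$ ensures that
\begin{equation}\label{eq:param}
n\ge8\ell\kappa .
\end{equation}
Let $w$ be the most common size of a member of $W$, and let $W'$ consist of the members of this size. For large $n$ we have $|W'|\ge 2^{n-2t}$, and therefore $w\le 2n/3$.

Call $V\subseteq[n]$ \emph{rich} if $w\le|V|\le w+\ell$, if $V$ contains at least $r$ members of $W'$, and if for all but an $\ell\,2^{-M}$ fraction of the sets $Y\subseteq[n]$ there is $\sigma\in W'$ with $V\cap Y\subseteq\sigma\subseteq V$.

\emph{Step 1: rich sets exist locally.} For a set $Z$ of size $w+\ell$, let $R_Z$ consist of those $\sigma\in W'$ with $\sigma\subseteq Z$ for which no rich set $V$ satisfies $\sigma\subseteq V\subseteq Z$. We claim that $|R_Z|<r\kappa^\ell$.

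Suppose not, and let $\calF:=\{Z\smallsetminus\sigma\mid\sigma\in R_Z\}$, a family of $\ell$-element sets. Write $\calF(K):=\{F\smallsetminus K\mid K\subseteq F\in\calF\}$. As in~\cite{ALWZ}, choose $K$ maximal under inclusion subject to $|\calF(K)|\ge\kappa^{-|K|}|\calF|$. Then $|K|\le \ell$, so $|\calF(K)|\ge r$. By maximality, $\calF(K)$ is $\kappa$-spread.

Put $V:=Z\smallsetminus K$. The members of $\calF(K)$ are the sets $V\smallsetminus\sigma$ with $\sigma\in R_Z$ and $\sigma\subseteq V$. For such $\sigma$, the containment $V\cap Y\subseteq\sigma$ holds exactly when the complement of $Y$ contains $V\smallsetminus\sigma$. So $V$ is rich by Lemma~\ref{lem:spread}. As $V$ contains a member of $R_Z$, this is a contradiction.

\emph{Step 2: there are at least $2^{n-15t}$ rich sets.} Consider the pairs $(\sigma,Z)$ with $\sigma\in W'$, $\sigma\subseteq Z$, and $|Z|=w+\ell$. For large $n$ we have $n-w-\ell\ge n/4$, so the number of pairs is
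\[
|W'|\binom{n-w}{\ell}\ \ge\ N:=2^{n-2t}\,\frac{(n/4)^\ell}{\ell!}.
\]
By~\eqref{eq:param} and $\ell!\le\ell^\ell$, we have $N\ge2^{n-2t}(2\kappa)^\ell=2^{n+2t}\kappa^\ell$. By Step 1, at most $2^{n+t}\kappa^\ell\le N/2$ pairs have $\sigma\in R_Z$. So at least $N/2$ pairs admit a rich set $V$ with $\sigma\subseteq V\subseteq Z$. A given $V$ of size $w+j$ serves at most
\[
\binom{w+j}{j}\binom{n-w-j}{\ell-j}\le\frac{n^\ell}{j!\,(\ell-j)!}\le\frac{(2n)^\ell}{\ell!}
\]
pairs. The number of rich sets is thus at least $2^{n-2t-1}8^{-\ell}\ge2^{n-15t}$.

\emph{Step 3: choosing the sets.} Pick $V_1,\dots,V_r$ independently and uniformly among the rich sets. Fix $a<b$ and condition on $V_a$. By Step 2, the set $V_b$ takes each value with probability at most $2^{15t-n}$. Since $V_a$ is rich, condition (a) of Lemma~\ref{lem:two} fails for the pair $(a,b)$ with probability at most $2^{15t}\ell\,2^{-M}$.

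If $V_a$ and $V_b$ contain a common member of $W'$, then $V_a\smallsetminus V_b$ and $V_b\smallsetminus V_a$ both have size at most $\ell$. This has probability at most $2^{15t-n}(n+1)^{2\ell}$.

Summing over the fewer than $2^{2t}$ pairs, we find that one of these events occurs with probability at most
\[
4t\,2^{-3t}+2^{17t-n}(n+1)^{8t},
\]
which is less than $1$ for large $n$. If none occurs, then (a) holds, and (b) holds with members chosen from $W'$.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
For all sufficiently large $n$, we have $D(n)\le 3\cdot2^{\,n-\lfloor\sqrt n/2^{11}\rfloor}$.
\end{theorem}

\begin{proof}
Let $\code$ be a code on $n$ neurons, and let $t$ and $r$ be as in Proposition~\ref{prop:extract}. We cover $\code$ by codes of schemes, each contained in $\code$. While at least $2^{n-t}$ nonempty codewords are uncovered, apply Proposition~\ref{prop:extract} and Lemma~\ref{lem:two} to the family of these codewords. Each round covers at least $r^2$ new codewords with a scheme of size $2r$. The schemes used in all rounds therefore have total size at most $2r\cdot 2^n/r^2=2\cdot 2^{n-t}$. Cover the fewer than $2^{n-t}$ remaining nonempty codewords by schemes of size $1$, and apply Lemma~\ref{lem:scheme}.
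\end{proof}

This completes the proof of~\eqref{eq:main}.

\begin{remark}[Open versus arbitrary sets]
By Proposition~\ref{prop:prior}(3), an open realization can require dimension of order $2^n/\sqrt n$. Theorem~\ref{thm:upper} shows that this exceeds $D(n)$ by a factor of $2^{\Omega(\sqrt n)}$, even though far more codes are realizable by arbitrary convex sets.
\end{remark}

\section{Full-dimensional realizations}\label{sec:full}

Call a realization \emph{full-dimensional} if every $U_i$ has nonempty interior. We now answer the two questions on such realizations raised in~\cite[\S 3]{FM}. Codewords are written without braces.

\begin{theorem}\label{thm:full}
\leavevmode
\begin{enumerate}
\item The code $\{123,\,145,\,246,\,356,\,\varnothing\}$ has no full-dimensional realization in any dimension.
\item For $n\ge3$, the code $\code_n$ of Proposition~\ref{prop:prior}(2) has a full-dimensional realization in $\R^{n-1}$.
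\end{enumerate}
\end{theorem}

\begin{proof}
(1) In any realization, the four atoms of the nonempty codewords are convex, and the six sets $U_i$ are exactly the unions of two of them. If the realization is full-dimensional, then at most one of these atoms has empty interior. Let $A$, $A'$, $A''$ be three with nonempty interior, and let $H$ be a hyperplane that weakly separates $A$ from $A'$.

A segment from an interior point of $A$ to an interior point of $A'$ lies in the interior of the convex set $A\cup A'$, and it meets $H$. So some open ball $B$ centered on $H$ has halves $B^+\subseteq A$ and $B^-\subseteq A'$. Applying Lemma~\ref{lem:half} to $A\cup A''$ and to $A'\cup A''$ shows that $A''$ lies in both closed halfspaces bounded by $H$. Then $A''\subseteq H$, a contradiction.

(2) By~\cite[Theorem 1]{FM}, there are convex sets $U_1',\dots,U_n'\subseteq\R^{n-3}$ whose nonempty codewords are the $n-2$ sets $[n]\smallsetminus\{j\}$ with $j\ge3$. Define convex cones in the $(u,v)$-plane by
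\[
K_1:=\{u<0,\ v>0\},\qquad K_2:=\{u\ge0,\ v>0\},\qquad K_i:=\{v>0\}\quad(i\ge3),
\]
and put
\[
U_i:=\big(U_i'\times\{(0,0)\}\big)\cup\big(\R^{n-3}\times K_i\big)\subseteq\R^{n-1}.
\]
Each $U_i$ has nonempty interior. It is convex because $K_i$ is convex and closed under positive scaling. The points with $v>0$ contribute the codewords $[n]\smallsetminus\{1\}$ and $[n]\smallsetminus\{2\}$. The points with $u=v=0$ contribute the other nonempty codewords of $\code_n$, and all remaining points have the empty codeword.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the dimension needed to reproduce the Venn diagram of $n$ convex sets is $2^{n-o(n)}$ in the worst case, whereas dimension $n-1$ suffices to reproduce their nerve. Our bounds do not determine the second-order term. They place $n-\log D(n)$ between constant multiples of $\sqrt n$ and $(n\log n)^{2/3}$. One place to look for an improvement is Proposition~\ref{prop:different}, whose proof loses a factor of $s^4$ in each of up to $n/g$ rounds.

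The codes of Section~\ref{sec:lower} are obtained by a probabilistic argument, and it would be interesting to have explicit codes that need dimension $2^{n-o(n)}$. Example~\ref{ex:layer} shows that the most obvious candidates fail badly.

Finally, Theorem~\ref{thm:criterion} is only a necessary condition for realizability in $\R^d$, and schemes give only a sufficient one. We do not know how far the smallest size of a scheme for a given code can be from its convex embedding dimension. If the two were polynomially related, then $\edim(\code)$ would be approximated by a purely combinatorial invariant.

\begin{thebibliography}{99}

\bibitem{ALWZ}
{\sc R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang}, {\em Improved bounds for the sunflower lemma}, Ann.\ of Math., 194 (2021), pp.~795--815.

\bibitem{babai}
{\sc L.~Babai}, {\em An anti-Ramsey theorem}, Graphs Combin., 1 (1985), pp.~23--28.

\bibitem{CH}
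{\sc V.~Chv\'atal and P.~L. Hammer}, {\em Aggregation of inequalities in integer programming}, Ann.\ Discrete Math., 1 (1977), pp.~145--162.

\bibitem{cruz}
{\sc J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm}, {\em On open and closed convex codes}, Discrete Comput.\ Geom., 61 (2019), pp.~247--270.

\bibitem{what-makes}
{\sc C.~Curto, E.~Gross, J.~Jeffries, K.~Morrison, M.~Omar, Z.~Rosen, A.~Shiu, and N.~Youngs}, {\em What makes a neural code convex?}, SIAM J.\ Appl.\ Algebra Geom., 1 (2017), pp.~222--238.

\bibitem{ring}
{\sc C.~Curto, V.~Itskov, A.~Veliz-Cuba, and N.~Youngs}, {\em The neural ring: an algebraic tool for analyzing the intrinsic structure of neural codes}, Bull.\ Math.\ Biol., 75 (2013), pp.~1571--1611.

\bibitem{FM}
{\sc M.~K. Franke and S.~Muthiah}, {\em Every binary code can be realized by convex sets}, Adv.\ Appl.\ Math., 99 (2018), pp.~83--93; {\tt arXiv:1711.03185}.

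\bibitem{sunflowers}
{\sc R.~A. Jeffs}, {\em Sunflowers of convex open sets}, Adv.\ Appl.\ Math., 111 (2019), 101935.

\bibitem{phenomena}
{\sc R.~A. Jeffs}, {\em Embedding dimension phenomena in intersection complete codes}, Selecta Math., 28 (2022), 18; {\tt arXiv:1909.13406}.

\bibitem{KZ}
{\sc A.~Kupavskii and D.~Zakharov}, {\em Spread approximations for forbidden intersections problems}, Adv.\ Math., 445 (2024), 109653; {\tt arXiv:2203.13379}.

\bibitem{LSW}
{\sc C.~Lienkaemper, A.~Shiu, and Z.~Woodstock}, {\em Obstructions to convexity in neural codes}, Adv.\ Appl.\ Math., 85 (2017), pp.~31--59.

\bibitem{okeefe}
{\sc J.~O'Keefe and J.~Dostrovsky}, {\em The hippocampus as a spatial map. Preliminary evidence from unit activity in the freely-moving rat}, Brain Res., 34 (1971), pp.~171--175.

\bibitem{tancer}
{\sc M.~Tancer}, {\em Intersection patterns of convex sets via simplicial complexes: a survey}, in Thirty Essays on Geometric Graph Theory, Springer, 2013, pp.~521--540.

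\end{thebibliography}

\end{document}
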